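\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=\upshape(\roman*)}

\newcommand{\R}{\mathbb R}
\newcommand{\FS}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\sB}{\mathscr B}
\newcommand{\dG}{\mathsf d\Gamma}
\newcommand{\Hf}{H_{\mathsf f}}
\newcommand{\Pf}{P_{\mathsf f}}
\newcommand{\nr}{{\mathsf{nr}}}
\newcommand{\sr}{{\mathsf{sr}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathsf d}

\title{\scshape A Short Proof of the Existence of\\ Non-Fock Ground States in the\\ Translation-Invariant Nelson Model}
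\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
At fixed total momentum, the massless Nelson Hamiltonian in general has no ground state in Fock space. A theorem of Hasler, Hinrichs and Siebert states that its infrared renormalized version has one, at any coupling, at every momentum in the physical region where the mass shell is twice differentiable. We give a short proof of this theorem for the non- and the semi-relativistic model. The infrared bound is a first moment estimate for a spectral measure, and the renormalized Hamiltonian is obtained from a single form inequality. The proof needs no HVZ theorem, no uniqueness of ground states and no perturbation theory.
\end{abstract}

\section{Introduction}

A particle coupled to a massless field is accompanied by infinitely many bosons of small energy \cite{BN}. In the translation-invariant Nelson model \cite{Nelson}, this cloud prevents the Hamiltonian $H(P)$ at total momentum $P$ from having a ground state in Fock space \cite{Fr73,Dam}. Following Fr\"ohlich \cite{Fr73,Fr74}, one removes the cloud by a coherent shift of the field, which is not unitarily implementable, and asks for a ground state of the shifted Hamiltonian. For small coupling and small momenta, such states were constructed by iterated perturbation theory in \cite{Pizzo,BDP}; see \cite{KM} for the semi-relativistic Pauli--Fierz model.

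Arbitrary coupling was reached by Hasler and Siebert \cite{HS} for the Pauli--Fierz model, and by Hasler, Hinrichs and Siebert \cite{HHS} for the non- and semi-relativistic Nelson models. We know of no other proof of the latter result. It follows the compactness method of \cite{GLL}. Ground states of massive models are taken from M\o ller's HVZ theorem \cite{Moller} and shown to be unique. Their infrared behavior is determined by second order perturbation theory in $P$, and a Fr\'echet--Kolmogorov--Riesz criterion yields a limit. The shifted Hamiltonian is constructed separately for the two models by resolvent and commutator estimates.

In this article, we prove the theorem of \cite{HHS} without these tools. We keep the massive approximation, the pull-through formula, and the insight of \cite{HHS21,HS,HHS} that a second derivative of the energy controls the soft bosons. The simplification has four sources.
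\begin{itemize}
\item[-] Let $E(P)=\inf\sigma(H(P))$. The operator $H(P-k)-E(P)+k\cdot\nabla E(P)$ is bounded below by $-C|k|^2$, and its mean in a ground state of $H(P)$ is at most $C|k|^2$. So the mean of its absolute value is $O(|k|^2)$, and this already gives the infrared bound.
\item[-] The massive models inherit the lower bound at slightly moved momenta, which we find by touching their mass shells from below with a paraboloid. This device is borrowed from the theory of viscosity solutions \cite{CIL}. No derivative of a massive mass shell is taken.
\item[-] Approximate eigenvectors with finitely many bosons replace the massive ground states. The possibility of avoiding the HVZ theorem through low energy states was suggested, but not pursued, in \cite[Remark~5.3]{HHS}. Compactness then follows from a finite rank approximation in the spirit of G\'erard \cite{Gerard}.
\item[-] One form inequality constructs the shifted Hamiltonian for both models. It uses the operator monotonicity of the square root, a familiar tool for semi-relativistic models, cf.\ \cite{MS}.
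\end{itemize}

Two hypotheses of \cite{HHS}, subadditivity of the boson dispersion and $|k|v\in L^2$, are not needed. One hypothesis has to be made explicit. To cover the ball $|P|<M$ in the non-relativistic case, \cite{HHS} uses Gross' inequality $E(0)\le E(P)$, which holds for reflection symmetric models but not in general. Our theorem assumes no symmetry and covers that ball whenever Gross' inequality holds. Without this inequality the assertion for the ball is false, see Remark~\ref{rem:compare}.

\subsection*{Structure and Notation}
\begin{itemize}
\item[-] Section~\ref{sec:results} defines the models and states the results, Theorems~\ref{thm1} and~\ref{thm2}.
\item[-] Section~\ref{sec:compact} contains the compactness criterion.
\item[-] Section~\ref{sec:transformed} constructs the renormalized Hamiltonian.
\item[-] Section~\ref{sec:gs} treats the mass shell and the infrared bounds.
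\item[-] Appendix~\ref{app} concerns Gross' inequality. The two theorems do not depend on it.
\end{itemize}
We use the following conventions.
\begin{itemize}
\item[-] The dimension $d\ge1$ and the particle mass $M>0$ are fixed, and $B_r(0)$ is the open ball of radius $r$. Constants called $C$ may change from line to line.
\item[-] A ground state of a selfadjoint operator $A$ is an eigenvector with eigenvalue $\inf\sigma(A)$.
\item[-] A function is twice differentiable at a point if it has a second order Taylor expansion there. By Alexandrov's theorem \cite[\S6.4]{EG}, a convex function on $\R^d$ has this property almost everywhere.
\item[-] Inequalities between semibounded operators are meant as inequalities of closed forms. It suffices to check them on a form core of the larger operator. If $0\le A\le B$, then $A^{1/2}\le B^{1/2}$ \cite{Heinz}. If $0<\delta\le A\le B$, then $B^{-1}\le A^{-1}$. Hence, for $A,B\ge\delta>0$,
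\begin{equation}\label{eq:inv}
A\le(1+\eps)B\ \text{ and }\ B\le(1+\eps)A\quad\Longrightarrow\quad\|A^{-1}-B^{-1}\|\le\eps/\delta .
\end{equation}
\end{itemize}

\section{Main Results}\label{sec:results}

We first fix the Fock space notation, then introduce the models, and finally state the results.

\subsection{Fock Space Notions}

The facts in this subsection are standard, see \cite[Chapter~5]{Arai}. Let $\FS$ be the bosonic Fock space over $L^2=L^2(\R^d)$. Let $\cC\subset\FS$ consist of the vectors with finitely many non-zero components, each compactly supported. Given a dispersion relation $\omega$, we write $N=\dG(1)$, $\Hf=\dG(\omega)$ and $\Pf=\dG(k)$.

The pointwise annihilator $(a_k\psi)^{(m-1)}=\sqrt m\,\psi^{(m)}(k,\cdot)$ defines a map $a$ from $\cD(N^{1/2})$ to $L^2(\R^d;\FS)=L^2\otimes\FS$. For every orthogonal projection $\Pi$ in $L^2$,
\begin{equation}\label{eq:a}
\|(\Pi\otimes1)a\psi\|=\|\dG(\Pi)^{1/2}\psi\|,\qquad \int\|(N+1)^{-1/2}a_k\psi\|^2\dd k\le\|\psi\|^2 .
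\end{equation}
If $g,\omega^{-1/2}g\in L^2$, the field operator $\ph(g)=a(g)+a^*(g)$ satisfies
\begin{equation}\label{eq:phi}
\begin{gathered}
\|\ph(g)\psi\|\le2\big(\|g\|+\|\omega^{-1/2}g\|\big)\|(\Hf+1)^{1/2}\psi\|,\\
\tfrac12\Hf+\ph(g)\ge-2\|\omega^{-1/2}g\|^2 .
\end{gathered}
\end{equation}
For $g\in L^2$, let $W(g)=e^{a^*(g)-a(g)}$ be the Weyl operator. The product $W(g)W(g')$ equals $W(g+g')$ up to a phase. Further, $W(g)$ preserves $\cD(N^{1/2})$, and
\begin{equation}\label{eq:Wa}
a_kW(g)\psi=W(g)(a_k+g(k))\psi .
\end{equation}
If also $\omega g\in L^2$, then $W(g)$ preserves $\cD(\Hf)$. On this domain, for real functions $A$ with $|A|\le\omega$ and for $v,\omega^{-1/2}v\in L^2$,
\begin{equation}\label{eq:W}
\begin{aligned}
W(g)\dG(A)W(g)^*&=\dG(A)-\ph(Ag)+\ip{g,Ag},\\
W(g)\ph(v)W(g)^*&=\ph(v)-2\operatorname{Re}\ip{g,v}.
\end{aligned}
\end{equation}

\subsection{The Nelson Models}

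The particle dispersion is $\Theta_\nr(p)=|p|^2/2M$ or $\Theta_\sr(p)=\sqrt{M^2+|p|^2}$. We omit the index when a statement holds for both. Our standing assumptions are:
\begin{enumerate}[label=(H\arabic*)]
\item $\omega:\R^d\to[0,\infty)$ is continuous and $\omega(k)\ge|k|$.
\item $v\in L^2$ and $\omega^{-1/2}v\in L^2$.
\item\label{H3} $(\omega_n)$ is a sequence of measurable functions with $\omega_n\ge\omega$ and $\inf_k\omega_n(k)>0$, which converges pointwise to $\omega$.
\end{enumerate}
They follow from the hypotheses of \cite[Theorems~2.6 and~2.12]{HHS}. The Hamiltonian at total momentum $\xi\in\R^d$ and the mass shell are
\[
H(\xi)=\Theta(\xi-\Pf)+\Hf+\ph(v),\qquad E(\xi)=\inf\sigma(H(\xi)).
\]
The first two terms of $H(\xi)$ multiply each component by a non-negative continuous function. By \eqref{eq:phi} and the Kato--Rellich theorem, $H(\xi)$ is selfadjoint on $\cD(\Theta(\Pf))\cap\cD(\Hf)$ and has $\cC$ as a core. We fix $c\ge1+2\|\omega^{-1/2}v\|^2$, so that
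\begin{equation}\label{eq:lower}
H(\xi)+c\ge\Theta(\xi-\Pf)+\tfrac12\Hf+1 .
\end{equation}
The same $c$ works if $\omega$ is increased. Fixing one variable in each component gives the pull-through formula: for $\psi\in\cC$ and almost every $k$, we have $a_k\psi\in\cC$ and
\begin{equation}\label{eq:pull}
a_kH(\xi)\psi=\big(H(\xi-k)+\omega(k)\big)a_k\psi+v(k)\psi .
\end{equation}

\subsection{Main Results}

For $|Q|<1$, the dressing functions are
\[
f_{Q,n}(k)=\frac{v(k)}{\omega_n(k)-k\cdot Q},\qquad f_Q(k)=\frac{v(k)}{\omega(k)-k\cdot Q}.
\]
We have $f_{Q,n}\in L^2$, whereas $f_Q\in L^2$ only if $\omega^{-1}v\in L^2$. The first result, \cite[Theorem~2.6]{HHS}, defines the infrared renormalized Hamiltonian.

\begin{thm}\label{thm1}
Let $P,Q\in\R^d$ with $|Q|<1$. The operators $W(f_{Q,n})H(P)W(f_{Q,n})^*$ converge in the norm resolvent sense to a selfadjoint operator $\wh H(P,Q)$. It does not depend on $(\omega_n)$, and $\inf\sigma(\wh H(P,Q))=E(P)$.
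\end{thm}
\begin{proof}
Take $P_n=P$ and $Q_n=Q$ in Proposition~\ref{prop:conv}.
\end{proof}

The momentum regions for the second result are
\[
\sB_\nr=\{P\in\R^d: E_\nr(P)<\inf E_\nr+M/2\},\qquad\sB_\sr=\R^d .
\]
The next lemma is proved in Section~\ref{sec:shell}.

\begin{lem}\label{lem:shell}\leavevmode
\begin{enumerate}
\item The function $E(\xi)-|\xi|^2/2M$ is concave. Hence $E$ is continuous, and twice differentiable almost everywhere.
\item For every $P\in\sB$ there is $\gamma\in[0,1)$ such that $E(P-k)\ge E(P)-\gamma|k|$ for all $k\in\R^d$. In particular, $|\nabla E(P)|\le\gamma$ if the gradient exists.
\item If $E_\nr(0)=\inf E_\nr$, then $B_M(0)\subset\sB_\nr$.
\end{enumerate}
\end{lem}

\begin{thm}\label{thm2}
In either model, let $P\in\sB$ be a point at which $E$ is twice differentiable. Then $\wh H(P,\nabla E(P))$ has a ground state.
\end{thm}

\begin{rem}\label{rem:compare}
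This is \cite[Theorem~2.12]{HHS}, except that $B_M(0)$ appears there in place of $\sB_\nr$. The proof given there uses Gross' inequality $E_\nr(0)=\inf E_\nr$, see the proof of \cite[Theorem~5.20]{HHS}. Whenever it holds, our region contains $B_M(0)$ by Lemma~\ref{lem:shell}. This is the case if $\omega$ and $|v|$ are even, so in particular for the physical model (Lemma~\ref{lem:gross}). The inequality does not follow from the hypotheses listed in \cite{HHS}, and it cannot be dispensed with: Proposition~\ref{prop:example} gives a model satisfying all of them for which the assertion fails at some $P\in B_M(0)$.
\end{rem}

\begin{rem}
We only use that $E$ is differentiable at $P$ and that
\begin{equation}\label{eq:taylor}
E(P+p)\ge E(P)+\nabla E(P)\cdot p-C|p|^2\qquad\text{for small }p .
\end{equation}
By Lemma~\ref{lem:shell}\,(i), both properties hold at every global minimum of $E$.
\end{rem}

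\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $Q=\nabla E(P)$ and $\omega_n=\omega+1/n$. Proposition~\ref{prop:seq} provides $P_n\to P$, $Q_n\to Q$ and unit vectors $\psi_n\in\cC$ such that
\[
\limsup_{n\to\infty}\ip{\psi_n,H(P_n)\psi_n}\le E(P)
\]
and such that a subsequence of $\Phi_n=W(f_{Q_n,n})\psi_n$ converges to a unit vector $\Phi$. By Proposition~\ref{prop:conv}, the operators $W(f_{Q_n,n})(H(P_n)+c)^{-1}W(f_{Q_n,n})^*$ converge in norm to $S=(\wh H(P,Q)+c)^{-1}$. Along the subsequence, the Cauchy--Schwarz inequality gives
\[
\ip{\Phi,S\Phi}=\lim\ip{\psi_n,(H(P_n)+c)^{-1}\psi_n}\ge\liminf\frac1{\ip{\psi_n,H(P_n)\psi_n}+c}\ge\frac1{E(P)+c}=\|S\| .
\]
Thus $S\Phi=\|S\|\Phi$, that is, $\wh H(P,Q)\Phi=E(P)\Phi$.
\end{proof}

\section{Compactness in Fock Space}\label{sec:compact}

The following criterion is a variant of the localization argument in \cite{Gerard}.

\begin{lem}\label{lem:compact}
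Let $\Phi_n\in\cD(N^{1/2})$ be unit vectors with $a_k\Phi_n=v(k)u_n(k)+r_n(k)$ for almost every $k$, where $u_n:\R^d\setminus\{0\}\to\FS$. Assume that
\begin{enumerate}
\item $\|u_n(k)\|^2\le C/\omega(k)$ for all $n$ and $k\ne0$,
\item $(u_n)$ is uniformly equicontinuous on compact subsets of $\R^d\setminus\{0\}$,
\item $r_n\to0$ in $L^2(\R^d;\FS)$.
\end{enumerate}
Then $(\Phi_n)$ has a convergent subsequence.
\end{lem}
\begin{proof}
By (i) and (iii), $\|N^{1/2}\Phi_n\|^2=\|a\Phi_n\|^2$ is bounded by some $C'$. Let $\eps>0$. Choose a compact set $\Lambda\subset\R^d\setminus\{0\}$ with $C\int_{\R^d\setminus\Lambda}|v|^2/\omega\le\eps^2$. By (ii), we can partition $\Lambda$ into finitely many Borel sets $\Lambda_j$, with points $k_j\in\Lambda_j$, such that $\|u_n(k)-u_n(k_j)\|\le\eps$ for all $n$ and $k\in\Lambda_j$.

Let $\Pi$ project onto the orthogonal complement of the functions $\mathbf 1_{\Lambda_j}v$. Then $\Pi\otimes1$ annihilates $\sum_j\mathbf 1_{\Lambda_j}v\otimes u_n(k_j)$, so \eqref{eq:a} yields
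\[
\|\dG(\Pi)^{1/2}\Phi_n\|\le\Big\|a\Phi_n-\sum_j\mathbf 1_{\Lambda_j}v\otimes u_n(k_j)\Big\|\le\eps+\eps\|v\|+\|r_n\| .
\]
The operators $\dG(\Pi)$ and $N$ commute and have spectrum in $\{0,1,2,\dots\}$. Their joint spectral projection $F$ onto $\{\dG(\Pi)=0,\ N\le m\}$ has finite rank and satisfies $1-F\le\dG(\Pi)+N/m$. Therefore
\[
\limsup_{n\to\infty}\|(1-F)\Phi_n\|^2\le\eps^2(1+\|v\|)^2+C'/m .
\]
Since $\eps$ and $m$ are arbitrary, the sequence is totally bounded.
\end{proof}

\section{The Transformed Operators}\label{sec:transformed}

We measure dressing functions in the norm $\|g\|_\omega=\|\omega^{1/2}g\|+\|\omega g\|$, which is finite for $f_Q$. A shift which is small in this norm changes the Hamiltonian by a small relative amount.

\begin{lem}\label{lem:form}
There is a constant $C$, depending only on $d$, $M$ and $c$, such that
\[
W(g)\big(H(\xi')+c\big)W(g)^*\le(1+C\eps)\big(H(\xi)+c\big)
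\]
whenever $g\in L^2$, $\xi,\xi'\in\R^d$ and $\eps\coloneqq\|g\|_\omega+|\xi-\xi'|\le1$.
\end{lem}
\begin{proof}
We may assume $\eps>0$. Put $K=\xi-\Pf$ and $K'=W(g)(\xi'-\Pf)W(g)^*$, and let $\psi\in\cC$. By \eqref{eq:W},
\[
(K'_j-K_j)\psi=\big(\xi_j'-\xi_j+\ph(k_jg)-\ip{g,k_jg}\big)\psi .
\]
By \eqref{eq:phi} and $|k_j|\le\omega$, the norm of this vector is at most $C\eps\|(\Hf+1)^{1/2}\psi\|$. Using $(x+y)^2\le(1+\eps)x^2+(1+\eps^{-1})y^2$ and summing over $j$, we obtain
\begin{equation}\label{eq:K}
|K'|^2\le(1+\eps)|K|^2+C\eps(\Hf+1).
\end{equation}
Write $\Theta(p)=h(|p|^2)$, with $h(s)=s/2M$ or $h(s)=\sqrt{M^2+s}$. In both cases $h$ is operator monotone, and $h((1+\eps)s+t)\le(1+\eps)h(s)+t/2M$ for $s,t\ge0$. The right hand side of \eqref{eq:K} is a multiplication operator, so this scalar inequality applies to it. Hence
\[
W(g)\Theta(\xi'-\Pf)W(g)^*=h(|K'|^2)\le(1+\eps)\Theta(K)+C\eps(\Hf+1).
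\]
By \eqref{eq:W}, conjugation with $W(g)$ changes $\Hf+\ph(v)$ by $-\ph(\omega g)+\ip{g,\omega g}-2\operatorname{Re}\ip{g,v}$. This is at most $C\eps(\Hf+1)$, by \eqref{eq:phi} and $|\ip{g,v}|\le\|\omega^{1/2}g\|\|\omega^{-1/2}v\|$. Add the two estimates on the core $\cC$, and bound $\Theta(K)$ and $\Hf+1$ by means of \eqref{eq:lower}.
\end{proof}

\begin{prop}\label{prop:conv}
Let $P_n\to P$ and $Q_n\to Q$, with $Q_n,Q\in B_1(0)$. Then the operators $W(f_{Q_n,n})H(P_n)W(f_{Q_n,n})^*$ converge in the norm resolvent sense to a selfadjoint operator $\wh H(P,Q)$. The limit does not depend on $(P_n)$, $(Q_n)$ or $(\omega_n)$, and its spectrum has infimum $E(P)$.
\end{prop}
\begin{proof}
The functions $g_n=f_{Q_n,n}$ are dominated by a multiple of $|v|/\omega$ and converge almost everywhere to $f_Q$. Thus $\|g_n-f_Q\|_\omega\to0$, and
\[
\eps_{mn}=\|g_m-g_n\|_\omega+|P_m-P_n|\to0\qquad\text{as }m,n\to\infty .
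\]
Let $T_n=W(g_n)(H(P_n)+c)W(g_n)^*\ge1$. Lemma~\ref{lem:form} with $g=g_n-g_m$, conjugated by $W(g_m)$, gives $T_n\le(1+C\eps_{mn})T_m$ for large $m,n$. By \eqref{eq:inv}, $T_n^{-1}$ converges in norm to some $S\ge0$. Letting $n\to\infty$ in $T_m^{-1}\le(1+C)T_n^{-1}$ shows that $S$ is injective. So $\wh H(P,Q)=S^{-1}-c$ is selfadjoint and is the norm resolvent limit.

Interlacing two admissible choices of the sequences gives another admissible choice, which proves the independence. Taking $P_n=P$, we find $\|S\|=\lim\|T_n^{-1}\|=(E(P)+c)^{-1}$.
\end{proof}

\section{Analysis of Ground States}\label{sec:gs}

We first prove Lemma~\ref{lem:shell}. We then transfer the lower bounds on $E$ to massive models, derive the infrared bounds, and construct the sequence used in the proof of Theorem~\ref{thm2}.

\subsection{Simple Properties of the Mass Shell}\label{sec:shell}

Bounds of the following type are well known, see \cite{Fr74,LMS,KM,HHS}. We give direct proofs.

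\begin{proof}[Proof of Lemma~\ref{lem:shell}]
In this proof, $\psi\in\cC$ is a unit vector and $\ip A_\psi=\ip{\psi,A\psi}$. The Hessian of $\Theta$ is at most $1/M$. Hence $\ip{H(\xi)}_\psi-|\xi|^2/2M$ is concave in $\xi$, and so is its infimum over $\psi$. This proves (i).

In the non-relativistic case, $\ip{H(\xi)}_\psi=|\xi-p_\psi|^2/2M+\ip{H(p_\psi)}_\psi$ with $p_\psi=\ip\Pf_\psi$. Therefore
\[
s(\xi)\coloneqq\sqrt{2M(E(\xi)-\inf E)}=\inf_\psi\sqrt{|\xi-p_\psi|^2+c_\psi}
\]
with constants $c_\psi\ge0$, so $s$ is $1$-Lipschitz. It follows that
\[
E(P)-E(P-k)=\frac{s(P)^2-s(P-k)^2}{2M}\le\frac{s(P)}M\big(s(P)-s(P-k)\big)\le\frac{s(P)}M|k| .
\]
Since $\sB_\nr=\{s<M\}$, this proves (ii). If $s(0)=0$, then $s(P)\le|P|$, which proves (iii).

In the semi-relativistic case, let $R=E(P)+c$ and $\gamma_0=\max_{|p|\le4R}|\nabla\Theta(p)|<1$. We show (ii) with $\gamma=(1+\gamma_0)/2$. If $|k|\ge2R$, then $E(P)-E(P-k)\le R\le\gamma|k|$, because $E\ge-c$. It remains to treat $|k|<2R$ with $E(P-k)<E(P)$. Take $\psi$ with $\ip{H(P-k)}_\psi<E(P)$ and put $K=P-k-\Pf$. By \eqref{eq:lower}, $\ip{|K|}_\psi\le R$, so $|K|\le2R$ with probability at least $\frac12$ in the state $\psi$. The difference $\Theta(K+k)-\Theta(K)$ is at most $\gamma_0|k|$ on this event, and at most $|k|$ everywhere. Thus
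\[
E(P)\le\ip{H(P)}_\psi\le\ip{H(P-k)}_\psi+\gamma|k| .
\]
Taking the infimum over $\psi$ finishes the proof.
\end{proof}

\subsection{Approximation by Massive Models}

For the rest of this section, $P$ is as in Theorem~\ref{thm2}, $Q=\nabla E(P)$ and $\omega_n=\omega+1/n$. Let $H_n(\xi)=H(\xi)+N/n$ be the Hamiltonian with dispersion $\omega_n$, and let $E_n(\xi)=\inf\sigma(H_n(\xi))$. Then $E_n\ge E$, and $E_n\to E$ pointwise because $\cC$ is a common core.

\begin{lem}\label{lem:touch}
There are sequences $P_n\to P$ and $Q_n\to Q$ with $E_n(P_n)\to E(P)$, and constants $L>0$ and $\beta<1$, such that for all large $n$ we have $|Q_n|\le\beta$ and
\[
E_n(P_n-k)-E_n(P_n)\ge\max\big\{-Q_n\cdot k-L|k|^2,\ -\beta|k|\big\}\qquad\text{for all }k\in\R^d .
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:shell}\,(ii), the bound \eqref{eq:taylor} holds for all $p$ after enlarging $C$. With $L=C+1$, we get
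\[
F_n(\xi)\coloneqq E_n(\xi)-E(P)-Q\cdot(\xi-P)+L|\xi-P|^2\ge|\xi-P|^2 .
\]
The continuous function $F_n$ thus attains its minimum at some $P_n$, and
\[
|P_n-P|^2\le F_n(P_n)\le F_n(P)=E_n(P)-E(P)\to0 .
\]
Hence $P_n\to P$ and $E_n(P_n)\to E(P)$. The inequality $F_n(P_n-k)\ge F_n(P_n)$ is the first claimed bound, with $Q_n=Q-2L(P_n-P)$.

Let $\gamma$ be as in Lemma~\ref{lem:shell}, and fix $\beta\in(\gamma,1)$ and $r=(\beta-\gamma)/2L$. For large $n$ we have $|Q_n|\le(\beta+\gamma)/2$, so the first bound implies the second when $|k|\le r$. When $|k|>r$ and $n$ is large, $E_n\ge E$ gives
\[
E_n(P_n-k)-E_n(P_n)\ge-\gamma|k|-|P_n-P|-|E_n(P_n)-E(P)|\ge-\beta|k| .\qedhere
\]
\end{proof}

\begin{rem}
In \cite{HHS} the momentum stays fixed, and a bound on the second derivatives of $E_n$ at $P$ is deduced from the pointwise convergence of convex functions \cite[Lemma~A.4\,(ii)]{HHS}. At a prescribed point this deduction is not valid: the convex functions $n^{-1}\sqrt{x^2+n^{-4}}$ tend to zero, but have second derivative $n$ at the origin. Moving the momentum avoids the issue.
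\end{rem}

\subsection{Infrared Bounds}

We discard finitely many $n$, put $\kappa=1-\beta$, and define
\begin{align*}
\nu_n(k)&=\omega_n(k)-Q_n\cdot k, & X_n(k)&=H_n(P_n-k)-E_n(P_n)+Q_n\cdot k,\\
A_n(k)&=X_n(k)+\nu_n(k), & D_n(k)&=\nu_n(k)^{-1}-A_n(k)^{-1}.
\end{align*}
Note that $f_{Q_n,n}=v/\nu_n$. Lemma~\ref{lem:touch} gives
\begin{equation}\label{eq:bounds}
X_n(k)\ge-L|k|^2,\qquad A_n(k)\ge\kappa\omega_n(k),\qquad\kappa\omega_n\le\nu_n\le2\omega_n .
\end{equation}
Since $E_n(P_n)$ is bounded, it follows that
\begin{equation}\label{eq:HA}
H_n(P_n-k)+c\le A_n(k)+C\le\big(1+C/\omega_n(k)\big)A_n(k).
\end{equation}
Here and below, constants are independent of $n$ and $k$ unless indicated. The next three lemmas supply the three hypotheses of Lemma~\ref{lem:compact}. The first is the central estimate.

\begin{lem}\label{lem:ir}
If $\psi\in\cC$ is a unit vector with $\|X_n(0)\psi\|\le n^{-2}$, then $\|D_n(k)\psi\|^2\le C/\omega_n(k)$ for all $k$.
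\end{lem}
\begin{proof}
The Hessian bound on $\Theta$ gives $X_n(k)+X_n(-k)\le2X_n(0)+|k|^2/M$. Since $X_n(-k)\ge-L|k|^2$, we obtain
\begin{equation}\label{eq:mean}
\ip{\psi,(X_n(k)+2L|k|^2)\psi}\le2n^{-2}+(3L+1/M)|k|^2\le C\omega_n(k)^2 .
\end{equation}
Let $\lambda\in\sigma(X_n(k))$ and $\nu=\nu_n(k)$. By \eqref{eq:bounds}, we have $|\lambda|\le\lambda+2L|k|^2$ and $\lambda+\nu\ge\kappa\omega_n(k)$, as well as $|\lambda|/(\lambda+\nu)\le1+\nu/(\lambda+\nu)\le3/\kappa$. Thus
\[
\Big(\frac1\nu-\frac1{\lambda+\nu}\Big)^2=\frac1{\nu^2}\cdot\frac{|\lambda|}{\lambda+\nu}\cdot\frac{|\lambda|}{\lambda+\nu}\le\frac{3(\lambda+2L|k|^2)}{\kappa^4\omega_n(k)^3}.
\]
Integrate against the spectral measure of $X_n(k)$ in the state $\psi$ and use \eqref{eq:mean}.
\end{proof}

\begin{lem}\label{lem:equi}
On every compact set $\Lambda\subset\R^d\setminus\{0\}$, the functions $D_n$ are uniformly equicontinuous in operator norm.
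\end{lem}
\begin{proof}
For $1/\nu_n$ this is clear. Let $k,k'\in\Lambda$ with $|k-k'|\le1$. Lemma~\ref{lem:form} for $H_n$ with $g=0$, followed by \eqref{eq:HA} and \eqref{eq:bounds}, gives
\begin{align*}
A_n(k')&\le A_n(k)+C|k-k'|\big(H_n(P_n-k)+c\big)+|\omega(k)-\omega(k')|\\
&\le\Big(1+C_\Lambda\big(|k-k'|+|\omega(k)-\omega(k')|\big)\Big)A_n(k).
\end{align*}
The same holds with $k$ and $k'$ exchanged. Now apply \eqref{eq:inv} with $\delta=\kappa\min_\Lambda\omega$.
\end{proof}

\begin{lem}\label{lem:error}
For each $n$ there is a constant $C_n$ such that, for all $\psi\in\cC$,
\[
\int\big\|\big(a_k+f_{Q_n,n}(k)\big)\psi-v(k)D_n(k)\psi\big\|^2\dd k\le C_n\|X_n(0)\psi\|^2 .
\]
\end{lem}
\begin{proof}
Let $\eta=X_n(0)\psi$. The pull-through formula \eqref{eq:pull} for $H_n$ reads $a_k\eta=A_n(k)a_k\psi+v(k)\psi$. So the vector inside the norm is $A_n(k)^{-1}a_k\eta$. By \eqref{eq:lower} for $H_n$ and by \eqref{eq:HA},
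\[
\tfrac1{2n}(N+1)\le H_n(P_n-k)+c\le(1+Cn)A_n(k).
\]
Hence $A_n(k)^{-2}\le(n/\kappa)A_n(k)^{-1}\le C_n(N+1)^{-1}$, and the claim follows from \eqref{eq:a}.
\end{proof}

\begin{prop}\label{prop:seq}
Let $P_n$ and $Q_n$ be as in Lemma~\ref{lem:touch}. There are unit vectors $\psi_n\in\cC$ such that $\limsup_n\ip{\psi_n,H(P_n)\psi_n}\le E(P)$ and $\Phi_n=W(f_{Q_n,n})\psi_n$ has a convergent subsequence.
\end{prop}
\begin{proof}
Zero lies in the spectrum of $X_n(0)=H_n(P_n)-E_n(P_n)$, and $\cC$ is a core. So we can choose unit vectors $\psi_n\in\cC$ with
\[
\|X_n(0)\psi_n\|\le n^{-2}(1+C_n)^{-1/2}.
\]
Then $\ip{\psi_n,H(P_n)\psi_n}\le E_n(P_n)+n^{-2}\to E(P)$. By \eqref{eq:Wa} and Lemma~\ref{lem:error},
\[
a_k\Phi_n=v(k)u_n(k)+r_n(k),\qquad u_n(k)=W(f_{Q_n,n})D_n(k)\psi_n,\qquad\|r_n\|\le n^{-2}.
\]
Lemmas~\ref{lem:ir} and~\ref{lem:equi} verify the remaining hypotheses of Lemma~\ref{lem:compact}.
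\end{proof}

\appendix
\section{Gross' Inequality}\label{app}

This appendix justifies Remark~\ref{rem:compare} and concerns only the non-relativistic model. The first statement and its proof are due to Gross \cite{Gross}.

\begin{lem}\label{lem:gross}
If $\omega$ and $|v|$ are even, then $E(0)\le E(P)$ for all $P\in\R^d$.
\end{lem}
\begin{proof}
After conjugating with the second quantization of a phase, we may assume $v=|v|$. Then $v$ belongs to the real subspace $\mathfrak h=\{g\in L^2:g(-k)=\overline{g(k)}\}$. In the Schr\"odinger representation over $\mathfrak h$, the field $\ph(v)$ is a multiplication operator, and $\Gamma(A)$ preserves positivity for every contraction $A$ with $A\mathfrak h\subset\mathfrak h$ \cite[Chapter~I]{Simon}. For $H_0(P)=\Theta(P-\Pf)+\Hf$ and a Gaussian probability measure $\mu_t$, we have
\[
e^{-tH_0(P)}=\int e^{ix\cdot P}\,\Gamma(e^{-t\omega-ix\cdot k})\,\mu_t(\mathsf dx).
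\]
Hence $|e^{-tH_0(P)}\psi|\le e^{-tH_0(0)}|\psi|$. By Trotter's formula, this persists when a bounded truncation of $\ph(v)$ is added to both Hamiltonians. The truncated Hamiltonians are uniformly bounded below and converge on $\cC$, so their semigroups converge strongly. Thus $\|e^{-tH(P)}\|\le\|e^{-tH(0)}\|$.
\end{proof}

\begin{prop}\label{prop:example}
Let $d=M=1$. There are a continuous subadditive $\omega\ge|k|$, a bounded $v$ supported in $[1,2]$, and $P\in(-1,0)$, such that $E$ is analytic near $P$, $|E'(P)|<1$, and $\wh H(P,E'(P))$ has no ground state.
\end{prop}
\begin{proof}
Let $I=[1,2]$ and $v=\lambda\mathbf 1_I$. Denote by $G(x)$ the bottom of the spectrum of
\[
\tfrac12(x-\Pf)^2+2\Pf+\ph(v)
\]
on the Fock space over $L^2(I)$. On this space $N\le\Pf$, so $G(x)\ge(1-C\lambda)\min\{x^2/2,2\}-C\lambda$ for small $\lambda>0$. At $x=\lambda=0$ the vacuum is an isolated simple ground state. By analytic perturbation theory, $G$ is analytic in $(x,\lambda)$ near this point, with
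\[
G(x)=\frac{x^2}2-\lambda^2\int_1^2\frac{\mathsf dk}{2k+k^2/2-xk}+O(\lambda^4).
\]
Fix a small $\lambda>0$. Then $G'(0)<0$, and $G$ has a unique global minimum at some point $2b\in(0,1)$. Near $2b$ it is analytic with $G''>0$. Outside any neighborhood of $2b$ it stays bounded away from its minimal value. Define
\[
\omega(k)=k\quad\text{for }k\ge0,\qquad\omega(k)=|k|+\operatorname{dist}(k,b\mathbb Z)\quad\text{for }k<0 .
\]
This function is subadditive and monotone on each half-line, hence subadditive on $\R$.

The bosons outside $I$ are not coupled, so $H(P)$ is a direct integral over their configurations. A configuration of total momentum $q$ has energy at least $\omega(q)$, with equality for a single boson. Completing the square shows that its fiber is bounded below by
\[
J(q)-P-\tfrac12,\qquad J(q)=G(P+1-q)+\omega(q)+q,
\]
and that this is the bottom of the fiber for a single boson. The function $\omega(q)+q$ is non-negative and equals $|q+b|$ near $q=-b$. Let $P+1$ be close to $b$. Then $J(q)>J(-b)$ for all $q\ne-b$. Indeed, away from $-b$ this follows from the properties of the minimum of $G$, and near $-b$ it follows from $|G'|<1$ near $2b$. Hence
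\[
E(P)=G(P+1+b)-P-\tfrac12 .
\]
A ground state of $H(P)$ would be supported in the set $\{q=-b\}$. This is a null set, so none exists. For $P+1$ slightly larger than $b$, we have $Q=E'(P)\in(-1,0)$. Finally, $f_{Q,n}\to f_Q$ in $L^2$, so $\wh H(P,Q)=W(f_Q)H(P)W(f_Q)^*$ has no ground state either.
\end{proof}

\begin{thebibliography}{HHS21}\footnotesize\setlength{\itemsep}{0pt}
\bibitem[Ara18]{Arai} A.~Arai. \emph{Analysis on Fock Spaces and Mathematical Theory of Quantum Fields}. World Scientific, 2018.
\bibitem[BDP12]{BDP} S.~Bachmann, D.-A.~Deckert, and A.~Pizzo. The mass shell of the Nelson model without cut-offs. \emph{J. Funct. Anal.} 263:1224--1282, 2012.
\bibitem[BN37]{BN} F.~Bloch and A.~Nordsieck. Note on the radiation field of the electron. \emph{Phys. Rev.} 52:54--59, 1937.
\bibitem[CIL92]{CIL} M.~G.~Crandall, H.~Ishii, and P.-L.~Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.} 27:1--67, 1992.
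\bibitem[Dam18]{Dam} T.~N.~Dam. Non-existence of ground states in the translation invariant Nelson model. arXiv:1808.00088, 2018.
\bibitem[EG92]{EG} L.~C.~Evans and R.~F.~Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.
\bibitem[Fr\"o73]{Fr73} J.~Fr\"ohlich. On the infrared problem in a model of scalar electrons and massless, scalar bosons. \emph{Ann. Inst. H. Poincar\'e A} 19:1--103, 1973.
\bibitem[Fr\"o74]{Fr74} J.~Fr\"ohlich. Existence of dressed one electron states in a class of persistent models. \emph{Fortschr. Phys.} 22:159--198, 1974.
\bibitem[G\'er00]{Gerard} C.~G\'erard. On the existence of ground states for massless Pauli--Fierz Hamiltonians. \emph{Ann. Henri Poincar\'e} 1:443--459, 2000.
\bibitem[GLL01]{GLL} M.~Griesemer, E.~H.~Lieb, and M.~Loss. Ground states in non-relativistic quantum electrodynamics. \emph{Invent. Math.} 145:557--595, 2001.
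\bibitem[Gro72]{Gross} L.~Gross. Existence and uniqueness of physical ground states. \emph{J. Funct. Anal.} 10:52--109, 1972.
\bibitem[Hei51]{Heinz} E.~Heinz. Beitr\"age zur St\"orungstheorie der Spektralzerlegung. \emph{Math. Ann.} 123:415--438, 1951.
\bibitem[HHS21]{HHS21} D.~Hasler, B.~Hinrichs, and O.~Siebert. On existence of ground states in the spin boson model. \emph{Commun. Math. Phys.} 388:419--433, 2021.
\bibitem[HHS23]{HHS} D.~Hasler, B.~Hinrichs, and O.~Siebert. Non-Fock ground states in the translation-invariant Nelson model revisited non-perturbatively. arXiv:2302.06998, 2023. Statement numbers refer to the arXiv version.
\bibitem[HS22]{HS} D.~Hasler and O.~Siebert. Ground states for infrared renormalized translation-invariant non-relativistic QED. arXiv:2207.09559, 2022.
\bibitem[KM14]{KM} M.~K\"onenberg and O.~Matte. The mass shell in the semi-relativistic Pauli--Fierz model. \emph{Ann. Henri Poincar\'e} 15:863--915, 2014.
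\bibitem[LMS07]{LMS} M.~Loss, T.~Miyao, and H.~Spohn. Lowest energy states in nonrelativistic QED: atoms and ions in motion. \emph{J. Funct. Anal.} 243:353--393, 2007.
\bibitem[M\o l05]{Moller} J.~S.~M\o ller. The translation invariant massive Nelson model: I. The bottom of the spectrum. \emph{Ann. Henri Poincar\'e} 6:1091--1135, 2005.
\bibitem[MS09]{MS} T.~Miyao and H.~Spohn. Spectral analysis of the semi-relativistic Pauli--Fierz Hamiltonian. \emph{J. Funct. Anal.} 256:2123--2156, 2009.
\bibitem[Nel64]{Nelson} E.~Nelson. Interaction of nonrelativistic particles with a quantized scalar field. \emph{J. Math. Phys.} 5:1190--1197, 1964.
\bibitem[Piz03]{Pizzo} A.~Pizzo. One-particle (improper) states in Nelson's massless model. \emph{Ann. Henri Poincar\'e} 4:439--486, 2003.
\bibitem[Sim74]{Simon} B.~Simon. \emph{The $P(\phi)_2$ Euclidean (Quantum) Field Theory}. Princeton University Press, 1974.
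\end{thebibliography}

\end{document}
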